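\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ki}{K_{\mathrm{int}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
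\newtheorem*{rem}{Remark}

\title{The minimal gap and the gap distribution of visible points in planar cut-and-project sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the limiting minimal normalised gap between the directions of visible points for every regular planar cut-and-project set and every position of the observer. The gap is positive exactly when the set comes from a real number field, and it is then given by a local--global principle. For these sets we also extend the formula of Boca, Cobeli and Zaharescu for the entire gap distribution. The minimal gap at horizon $T$, suitably normalised, approaches its limit at the optimal rate $1/T$ for all translates of these sets, and at this rate along a sequence of horizons for all other sets.
\end{abstract}

\section{Introduction}

Let $\cP\subset\R^2$ be locally finite. A non-zero point $p\in\cP$ is \emph{visible} if no point of $\cP$ lies strictly between $0$ and $p$. We write $\hP$ for the set of visible points, $\widehat N(T)$ for the number of them in the open disc $B_T(0)$, and $\theta(\hP)=\lim_{T\to\infty}\widehat N(T)/(\pi T^2)$ for their density.

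The rays through the visible points of $B_T(0)$ divide the full angle into $\widehat N(T)$ parts. Multiplying these by $\widehat N(T)/(2\pi)$ gives the \emph{normalised gaps} at horizon $T$, the smallest of which is denoted by $\widehat\delta_T$. Let $F(s)$ be the limit as $T\to\infty$, if it exists, of the proportion of normalised gaps which are at least $s$. The \emph{minimal gap} is
\[m_{\hP}=\sup\{s\geq0\mid F(s)=1\}.\]

In \cite{BCZ}, Boca, Cobeli and Zaharescu found $F$ for $\cP=\Z^2$. The minimal gap is $m=3/\pi^2$, and
\begin{equation}\label{eqBCZ}
-F'(s)=\begin{cases}
2ms^{-2}\log(s/m), & m\leq s\leq 4m,\\[2pt]
4ms^{-2}\log\big(2/(1+\sqrt{1-4m/s})\big), & s\geq 4m.
\end{cases}
\end{equation}
Baake, G\"otze, Huck and Jakobi \cite{BGHJ} observed similar distributions numerically in several quasicrystals. In \cite{MS}, Marklof and Str\"ombergsson proved that $\theta(\hP)$ and $F$ exist for every regular planar cut-and-project set. They also showed that $m_{\hP}>0$ for certain sets built from number fields, among them the Penrose vertex sets, and that $m_{\hP}=0$ for typical lattices.

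In \cite{H}, Hammarhjelm calculated $m_{\hP}$ for two families: sets of Ammann--Beenker type whose window is convex and contains the origin, and Penrose sets whose windows are shifted by less than $0.1$. He showed that the gap vanishes for almost every translate of these sets, and that $\widehat\delta_T\to m_{\hP}$ when the window is open and $m_{\hP}>0$. His formulas for $\theta(\hP)$ were given error terms by Gringlaz, Kumar and Weiss \cite{GKW} and extended to all real quadratic fields by Shamir \cite{Sh}. R\"uhr, Smilansky and Weiss \cite{RSW} classified, in the irreducible case, the homogeneous spaces which govern $F$. Hammarhjelm, Str\"ombergsson and Yu \cite{HSY} found the asymptotics of $F(s)$ as $s\to\infty$ for sets built from real quadratic fields. To our knowledge, the minimal gap has not been calculated for aperiodic sets outside the two families of \cite{H}, and no analogue of \eqref{eqBCZ} is known even for these.

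In this paper we treat all regular planar cut-and-project sets, translates included. Passing to the interior of the window does not change $F$, so suppose that the window is open. We call $\cP$ \emph{arithmetic} if, after a linear change of coordinates, its points have coordinates in the ring of integers of a real number field and their other conjugates are bounded. Our main result, Theorem~\ref{thmMain}, states that
\[m_{\hP}>0\quad\Longleftrightarrow\quad\cP\text{ is arithmetic},\]
and that in those coordinates $m_{\hP}=\frac12\theta(\hP)D_1$. Here $D_1$ is the least positive integer of the field which satisfies an explicit congruence and whose conjugates are the determinants of two points of the window. Theorems~\ref{thmAT} and~\ref{thmPen} evaluate $D_1$ for the families of \cite{H}, now with arbitrary connected windows and arbitrary shifts, respectively.

Next we find the rate of convergence. To separate this question from the error term in $\widehat N(T)$, let $\phi_T$ be the smallest angle between visible points of $B_T(0)$ and put
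\[\delta_T=\tfrac12\theta(\hP)T^2\phi_T=(1+o(1))\widehat\delta_T.\]
Theorem~\ref{thmRate} shows that $\delta_T-m_{\hP}\asymp 1/T$ if $\cP$ is arithmetic, and that $\liminf T\delta_T<\infty$ otherwise. For translates of arithmetic sets we have $\delta_T-m_{\hP}\ll1/T$ at all large horizons, and for every set we have a power saving at all large horizons. The exponent $1$ cannot be improved for non-arithmetic sets either.

Finally, Theorems~\ref{thmShape} and~\ref{thmF} extend \eqref{eqBCZ} to arithmetic sets. The density $-F'$ is piecewise a finite combination of functions of the kind appearing in \eqref{eqBCZ}, and its first piece is always a multiple of $s^{-2}\log(s/m_{\hP})$. When the projection to physical space is injective, and also for Penrose sets, we express the coefficients as volumes defined by the window.

The link between $m_{\hP}$ and areas of triangles, and the positivity argument by bounded conjugates, come from \cite{MS,H}. Our criterion parallels the description of lattice surfaces by the absence of small triangles \cite{SW} or of small gaps \cite{AC}. Its proof is elementary and does not use \cite{RSW}. The calculation of $F$ adapts the use of the Farey triangle in \cite{BCZ,ACh} and of its analogues for lattice surfaces in \cite{UW}.

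Section~\ref{secZ} recalls the mechanism behind \eqref{eqBCZ}, and Section~\ref{secSets} introduces the point sets. In Section~\ref{secDet} we study the determinants of pairs of points. These give the minimal gap in Section~\ref{secM} and the gap distribution in Section~\ref{secF}.

\section{The gaps of $\Z^2$}\label{secZ}

We describe the argument for $\Z^2$ in a form which applies to any point set. Vectors are rows. The \emph{slopes} of a locally finite set $\Xi\subset\R^2$ are the numbers $q_2/q_1$ with $q\in\Xi$ and $0<q_1<1$. They form a locally finite subset of $\R$.

If $(1,0)$ and $(0,1)$ are visible points of a set $S\subset\R^2$, let
\[Q(S)=\{(u,v)\in(0,1)^2\mid au+bv\geq1\text{ for all }(a,b)\in S\cap\R_{>0}^2\}.\]
Otherwise let $Q(S)=\emptyset$. For $z\geq0$, let $h_S(z)$ be the area of $\{(u,v)\in Q(S)\mid uv>z\}$.

\begin{lem}\label{lemFarey}
Pairs $\eta<\eta'$ of consecutive slopes of $\Xi$ correspond bijectively to matrices
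\[Z=\begin{pmatrix}u&u\eta\\ v&v\eta'\end{pmatrix}\]
with rows in $\Xi$, $\det Z>0$ and $(u,v)\in Q(\Xi Z^{-1})$. We have $\eta'-\eta=\det Z/(uv)$.
\end{lem}

\begin{proof}
Each slope belongs to exactly one visible point in the strip $0<q_1<1$. Let $p,q$ be two such points, with slopes $\eta<\eta'$ and first coordinates $u,v$. The points of the strip with slope in $(\eta,\eta')$ are the points $ap+bq$ with $a,b>0$ and $au+bv<1$.
\end{proof}

The set $Q(\Z^2)$ is the Farey triangle $u+v\geq1$, and \eqref{eqBCZ} amounts to $1-F(s)=2h_{\Z^2}(m/s)$. Since $uv>\frac14$ implies $u+v>1$, we have
\begin{equation}\label{eqFirst}
h_S(z)=1-z+z\log z\qquad\text{if }Q(S)\supset Q(\Z^2)\text{ and }\tfrac14\leq z\leq1.
\end{equation}

\begin{lem}\label{lemH}
Let $K\subset\R$ be a field and $S\subset K^2$ a finite set. Then $h_S$ is $C^1$ on $\R_{>0}$. Finitely many points of $K$ divide $\R_{>0}$ into intervals on each of which $h_S'$ is a linear combination of $1$, $\log z$ and functions $\log(1+\sqrt{1-4abz})$ with $(a,b)\in S\cap\R_{>0}^2$.
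\end{lem}

\begin{proof}
Assume $Q(S)\neq\emptyset$. In the coordinates $(u,uv)$ we get $h_S(z)=\int_z^\infty\ell$, where $\ell(z)$ is the integral of $du/u$ over $\{u\mid(u,z/u)\in Q(S)\}$. This set is empty for $z\geq1$. For $z<1$ it is obtained from $(z,1)$ by removing, for each $(a,b)\in S\cap\R_{>0}^2$ with $4abz<1$, the interval with endpoints $(1\pm\sqrt{1-4abz})/(2a)$. Hence $\ell$ is continuous.

The order of the endpoints changes only when the hyperbola $uv=z$ is tangent to one of the lines $u=1$, $v=1$, $au+bv=1$, or passes through a point common to two of them. This happens for finitely many $z$, all in $K$. Between these values $\ell$ is a fixed signed sum of logarithms of endpoints. Finally, the product of the two endpoints belonging to $(a,b)$ is $bz/a$.
\end{proof}

\section{Families of point sets}\label{secSets}

\subsection{Cut-and-project sets}

We follow \cite[Section 2]{MS}. Let $\cL$ be a lattice in $\R^2\times\R^{n-2}$, and write vectors of this space as $v=(\pi(v),v^*)$. Let $\mathcal H$ be the closure of $\{v^*\mid v\in\cL\}$. A \emph{window} is a bounded set $\cW\subset\mathcal H$ with non-empty interior whose boundary has Haar measure zero. A \emph{regular cut-and-project set} is a set
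\[\cP=t+\cP(\cW,\cL),\qquad\cP(\cW,\cL)=\{\pi(v)\mid v\in\cL,\ v^*\in\cW\},\quad t\in\R^2.\]
As in \cite{MS}, we assume that $\pi$ is injective on $\{v\in\cL\mid v^*\in\cW\}$. We write $\cP^\circ$ for the set obtained from the interior of $\cW$. In any dimension, a cut-and-project set whose window is bounded with non-empty interior is uniformly discrete and relatively dense \cite[Prop.~3.1]{MSfree}.

The identity component $E$ of $\mathcal H$ is a vector space. The group $\cL_1=\cL\cap(\R^2\times E)$ is a lattice in $\R^2\times E$ whose projection to $E$ is dense. Put $\cL_1(\ve)=\{v\in\cL_1\mid|v^*|<\ve\}$. The window meets only finitely many cosets of $E$. So if $\cW$ is open, then
\begin{equation}\label{eqPieces}
\cP=\bigcup_{j=1}^J\big(p_j+\cP(\cW_j,\cL_1)\big)
\end{equation}
with $p_j\in\cP$ and open windows $\cW_j\subset E$. Moreover, for each $p\in\cP$ there is $\ve>0$ with
\begin{equation}\label{eqOpen}
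p+\pi(\cL_1(\ve))\subset\cP.
\end{equation}

\begin{lem}\label{lemBasic}
Let $\ve>0$.
\begin{enumerate}
\item[(i)] The set $\cL_1(\ve)$ generates $\cL_1$.
\item[(ii)] A subspace which is spanned by vectors of $\cL_1$ and contains $\R^2\times\{0\}$ equals $\R^2\times E$.
\item[(iii)] A linear map on $\R^2\times E$ is bounded on $\cL_1(\ve)$ if and only if it vanishes on $\R^2\times\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By density, any $v\in\cL_1$ can be joined to $0$ by a chain in $\cL_1$ with steps in $\cL_1(\ve)$. This gives (i). If (ii) failed, there would be a non-zero linear form on $E$ with integer values on a dense set. For (iii), note that $\pi(\cL_1(\ve))$ is relatively dense, so $\cL_1(\ve)$ and $\R^2\times\{0\}$ lie within bounded distance of each other.
\end{proof}

\subsection{Arithmetic sets}

Let $K\subset\R$ be a number field with ring of integers $\cO$. We allow $K=\Q$, and $K$ need not be totally real. Let $\Ki$ be the product of the completions of $K$ at the archimedean places other than the inclusion $K\subset\R$, with the maximum norm. Let $\sigma:K\to\Ki$ be the natural map, applied to vectors and matrices entry by entry. Then $\cL_K=\{(x,\sigma(x))\mid x\in\cO^2\}$ is a lattice in $\R^2\times\Ki^2$, and $\sigma$ maps each non-zero ideal onto a dense subset of $\Ki$.

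\begin{defn}
A set $\cP\subset\R^2$ is \emph{arithmetic} if there are a number field $K\subset\R$ and a real matrix $A$ with $\det A>0$ such that $\cP A^{-1}\subset\cO^2$ and $\sigma(\cP A^{-1})$ is bounded.
\end{defn}

Let $\T^r=\R^r/\Z^r$, and let $\|\cdot\|$ denote the distance to $0$ in $\T^r$. A \emph{normal form} of a set is a presentation of it as
\begin{equation}\label{eqNF}
\{x\in\cO^2\mid(\sigma(x),\chi(x))\in\cW_{[x]}\}.
\end{equation}
Here $[x]$ is the class of $x$ modulo $N\cO^2$ for some non-zero $N\in\cO$. The map $\chi:\cO^2\to\T^r$ is a homomorphism for which $(\sigma,\chi)(\cO^2)$ is dense in $\Ki^2\times\T^r$. Each $\cW_c\subset\Ki^2\times\T^r$ is bounded, open and Jordan measurable, and may be empty.

\begin{lem}\label{lemNF}
Let $\cP$ be an arithmetic regular cut-and-project set with open window. Then $\pi(\cL_1)A^{-1}$ has finite index in $\cO^2$, and $\cP A^{-1}$ has a normal form in which $(\sigma,\chi)(\pi(v)A^{-1})\to0$ as $v^*\to0$, $v\in\cL_1$. If $\pi$ is injective on $\cL_1$, then $r=0$.
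\end{lem}

\begin{proof}
We may take $A=I$. By \eqref{eqOpen} and Lemma~\ref{lemBasic}(i), $\pi(\cL_1)\subset\cO^2$. By \eqref{eqOpen} and Lemma~\ref{lemBasic}(iii), $\sigma(\pi(v))=\psi(v^*)$ for a linear map $\psi:E\to\Ki^2$. The map $\mathrm{id}\times\psi$ sends $\cL_1$ into $\cL_K$, so it is onto $\R^2\times\Ki^2$ by Lemma~\ref{lemBasic}(ii) applied to $\cL_K$. Comparing ranks, we see that $\pi(\cL_1)$ has finite index in $\cO^2$ and that $\cL_1\cap\ker\pi$ is a lattice in $\{0\}\times\ker\psi$.

Identify $E$ with $\Ki^2\times\R^r$ so that $\psi$ is the first projection and this lattice is $\Z^r$. The last component of $v^*$, taken modulo $\Z^r$, depends only on $\pi(v)$. This defines $\chi$ on $\pi(\cL_1)$, and $\chi$ extends to $\cO^2$ because $\T^r$ is divisible. The image of $(\sigma,\chi)$ is dense because $\cL_1$ projects densely to $E$.

Choose $N\neq0$ with $N\cO^2\subset\pi(\cL_1)$. Let $\cW_j'$ be the image in $\Ki^2\times\T^r$ of the window $\cW_j$ in \eqref{eqPieces}. We obtain \eqref{eqNF} by letting $\cW_c$ be the union of the sets $(\sigma,\chi)(p_j)+\cW_j'$ over those $j$ for which $c\subset p_j+\pi(\cL_1)$.
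\end{proof}

\begin{cor}\label{corTrans}
For $\cP$ as in Lemma~\ref{lemNF}, the set $t+\cP$ is arithmetic if and only if $t\in K^2A$.
\end{cor}

\begin{proof}
If $t\in K^2A$, clear denominators. Conversely, if $t+\cP$ is arithmetic, then Lemma~\ref{lemNF} shows that it lies in the rational span of $\pi(\cL_1)$. This span is $K^2A$.
\end{proof}

Given a normal form, $y\in\cO^2$ and $\ve>0$, the set
\begin{equation}\label{eqBohr}
\{\alpha\in N\cO\mid|\sigma(\alpha)|<\ve,\ \|\chi(\alpha y)\|<\ve\}
\end{equation}
is relatively dense in $\R$. Indeed, it is a cut-and-project set for the lattice of all $(\alpha,\sigma(\alpha),z)$ with $\alpha\in N\cO$ and $z\in\R^r$ a lift of $\chi(\alpha y)$.

\subsection{$\mathcal A$-sets, $\mathcal T$-sets and $\cP$-sets}\label{secEx}

These are the families of \cite{H}. Put $\tau=\frac{1+\sqrt5}2$, and let
\[(\zeta,\sigma(\zeta),K,\lambda)=(e^{2\pi i/8},\zeta^3,\Q(\sqrt2),1+\sqrt2)\quad\text{or}\quad(e^{2\pi i/5},\zeta^2,\Q(\sqrt5),\tau).\]
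The automorphism $\sigma$ of $\Q(\zeta)$ extends the conjugation of $K$, and $\lambda$ is the fundamental unit of $\cO$. For a window $\cW\subset\C$, the set
\[\mathcal S_\cW=\{x\in\Z[\zeta]\mid\sigma(x)\in\cW\}\]
is an \emph{$\mathcal A$-set} in the first case and a \emph{$\mathcal T$-set} in the second. The Ammann--Beenker point set is the $\mathcal A$-set of the open regular octagon of side $1$ with centre $0$ and a horizontal side.

In the second case, let $\kappa:\Z[\zeta]\to\Z/5\Z$ be the ring homomorphism with $\kappa(\zeta)=1$. Let $\Pi$ be the open pentagon with vertices $\zeta^j$, and put $(\Pi_1,\Pi_2,\Pi_3,\Pi_4)=(\Pi,-\tau\Pi,\tau\Pi,-\Pi)$. The \emph{$\cP$-set} with shift $\xi\in\C$ is
\[\cP_\xi=\bigcup_{j=1}^4\{x\in\Z[\zeta]\mid\kappa(x)=j,\ \sigma(x)\in\Pi_j+\xi\}.\]
For $\xi$ outside a countable union of lines, it is the vertex set of a rhombic Penrose tiling \cite{dB}.

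Use the basis $1,\zeta$ in physical space and $1,\sigma(\zeta)$ in internal space. For open windows, all these sets are then in normal form with $r=0$, and with $N=1$ for $\mathcal S_\cW$ and $N=\sqrt5$ for $\cP_\xi$. Determinants in these bases are the usual ones divided by $\im\zeta$ and $\im\sigma(\zeta)$, respectively.

\section{Calculation of determinants of pairs of points}\label{secDet}

For sets $U,U'$ of vectors we write $\det(U,U')=\{\det(u,u')\mid u\in U,\ u'\in U'\}$. Put
\[\cD(\cP)=\det(\cP,\cP)\cap\R_{>0},\qquad\Delta(\cP)=\tfrac12\inf\cD(\cP).\]

\subsection{$\cD(\cP)$ for arithmetic sets}

If $\cP$ is arithmetic, then $\cD(\cP)/\det A$ consists of elements $D\in\cO$ with $\sigma(D)$ bounded. Hence
\begin{equation}\label{eqFinite}
\cD(\cP)\cap(0,R)\text{ is finite for every }R>0.
\end{equation}
We now determine $\cD(\cP)$ from a normal form. The following lemma is needed only if $r>0$.

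\begin{lem}\label{lemTorus}
Let $J\subset\T^r$ be open and non-empty. For all $y\in\cO^2$ outside a finite union of lines through $0$, the following holds. For every $z\in\T^r$ and $\ve>0$, there are infinitely many $\alpha\in N\cO$ with $|\sigma(\alpha)|<\ve$ and $z+\chi(\alpha y)\in J$.
\end{lem}

\begin{proof}
Let $H_y$ be the closure of $\{(\sigma(\alpha),\chi(\alpha y))\mid\alpha\in N\cO\}$, and let $C_y=H_y\cap(\{0\}\times\T^r)$, viewed in $\T^r$. Since $\T^r$ is compact, $H_y/C_y\cong\Ki$. So if $k\in\Z^r$ annihilates $C_y$, there is a real linear form $\ell$ with $k\cdot\chi(\alpha y)\equiv\ell(\sigma(\alpha))\pmod1$ for all $\alpha\in N\cO$.

Suppose that this happens for the same $k$ and two independent vectors $y$. Then $k\cdot\chi(x)\equiv\ell'(\sigma(x))$ on a subgroup of some finite index $j$ in $\cO^2$, for a real linear form $\ell'$ on $\Ki^2$. Thus $jk\cdot\chi\equiv j\ell'\circ\sigma$ on $\cO^2$, and density forces $k=0$. So for each $k\neq0$, the vectors $y$ for which $k$ annihilates $C_y$ lie on one line.

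Choose a real trigonometric polynomial $f$ with positive mean and $f\leq0$ outside $J$. Exclude the lines which belong to its non-zero frequencies. For the remaining $y$, the average of $f$ over $z+C_y$ is the mean of $f$, so $z+C_y$ meets $J$. This yields one $\alpha$ as required. We get infinitely many by adding elements of a set \eqref{eqBohr} with a smaller $\ve$.
\end{proof}

Let $U_c$ be the projection of $\cW_c$ to $\Ki^2$. For classes $c=[x]$ and $c'=[y]$, let $\mathfrak d$ be the ideal generated by $N$ and the four coordinates of $x,y$, and put
\[R(c,c')=\det(x,y)+N\mathfrak d.\]
By bilinearity this residue class does not depend on the representatives $x,y$.

\begin{thm}\label{thmLG}
Let $\cP$ have the normal form \eqref{eqNF}. A number $D>0$ belongs to $\cD(\cP)$ if and only if there are classes $c,c'$ with
\begin{equation}\label{eqLG}
D\in R(c,c')\qquad\text{and}\qquad\sigma(D)\in\det(U_c,U_{c'}).
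\end{equation}
\end{thm}

\begin{proof}
Necessity is immediate. Assume \eqref{eqLG}, and let $B_0$ be a matrix with rows in $c$ and $c'$.

Let $\mathfrak p$ be a prime of $\cO$. After adding $N$ to an entry of $B_0$ if necessary, some entry $e$ generates $\mathfrak d\cO_\mathfrak p$. Adding $Nz$ to the diagonally opposite entry changes the determinant by $\pm Nez$. Hence there is a matrix over $\cO_\mathfrak p$ with determinant $D$ which is congruent to $B_0$ modulo $N\cO_\mathfrak p$.

Let $\mathbb A_f$ be the ring of finite adeles of $K$. Consider the $g\in\SL(2,\Ki\times\mathbb A_f)$ for which $\diag(1,D)g$ is integral and congruent to $B_0$ modulo $N$ at every prime, and has $\Ki$-component with rows in $U_c$ and $U_{c'}$. They form an open set, which is non-empty by the above. Since $\SL(2,\R)$ is non-compact, the strong approximation theorem \cite[Theorem 7.12]{PR} says that $\SL(2,K)$ is dense in $\SL(2,\Ki\times\mathbb A_f)$. We therefore find $x\in c$ and $y\in c'$ with $\det(x,y)=D$, $\sigma(x)\in U_c$ and $\sigma(y)\in U_{c'}$. If $r=0$ we are done.

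In general, choose non-empty open sets $U\times J\subset\cW_c$ and $U'\times J'\subset\cW_{c'}$ with $\sigma(x)\in U$ and $\sigma(y)\in U'$. Consider the moves $x\mapsto x+\alpha y$ and $y\mapsto y+\alpha x$, where $\alpha\in N\cO$ and $\sigma(\alpha)$ is sufficiently small. They preserve the determinant, the two classes, and the conditions $\sigma(x)\in U$, $\sigma(y)\in U'$. Different values of $\alpha$ put the moved vector on different lines through $0$.

First move $y$ off the lines excluded for $J$ in Lemma~\ref{lemTorus}. By that lemma we can then move $x$ so that $\chi(x)\in J$ and $x$ avoids the lines excluded for $J'$. Finally move $y$ so that $\chi(y)\in J'$. Now $x,y\in\cP$.
\end{proof}

\subsection{$\cD(\cP)$ for other sets}\label{secNon}

Let $\cP$ be a regular cut-and-project set with open window. For $p\neq0$, let $V_p$ be the real span of $\{v\in\cL_1\mid\pi(v)\in\R p\}$. We call $p$ \emph{rational} if $(p,0)\in V_p$.

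\begin{prop}\label{propField}
If every non-zero point of $\cP$ is rational, then $\cP$ is arithmetic.
\end{prop}

\begin{proof}
We first construct the field. Let $M$ be the rational span of $\pi(\cL_1)$, and put $M_p=M\cap\R p$. If $p,q\in\cP$ are independent, then $V_p+V_q=\R^2\times E$ by Lemma~\ref{lemBasic}(ii), and so $M=M_p\oplus M_q$. Applying this to three pairwise independent points gives
\[\dim_\Q M_p=\tfrac12\dim_\Q M\qquad\text{for all }p\in\cP\setminus\{0\}.\]
After a linear change of coordinates, $\cP$ contains non-zero multiples of $(1,0)$, $(0,1)$ and $(1,1)$. Then $M=L\times L'$, where $L$, $L'$ and $L\cap L'$ have the same dimension. Thus $L=L'$, and after scaling $1\in L$.

Let $\Sigma$ be the set of $\eta$ for which $\cP$ contains a non-zero multiple of $(1,\eta)$. For $\eta\in\Sigma$, the space $\{a\in L\mid\eta a\in L\}$ has the same dimension as $L$, so $\eta L\subset L$. The ring $K=\Q[\Sigma]$ is therefore contained in $L$, and hence is a number field.

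Next we show that $M$ and $\cP$ lie in $K^2$. Fix $p\in\cP\setminus\{0\}$, a real $c\neq0$ with $p\in cK^2$, and $\ve$ as in \eqref{eqOpen}. Let $v\in\cL_1(\ve/2)$ be such that $u=\pi(v)\notin\R p$. Then $p+u=\beta x$ and $p+2u=\beta'y$ with $\beta,\beta'\in\R$ and independent $x,y\in K^2$. Since $p=2\beta x-\beta'y$, we get $\beta\in cK$, and hence $u\in cK^2$. Every element of $\cL_1(\ve/4)$ is such a $v$ or a difference of two of them. By Lemma~\ref{lemBasic}(i), $M\subset cK^2$. As $(1,0)\in M$, we have $c\in K$, so $M\subset K^2$ and $p\in K^2$. By \eqref{eqPieces}, the points of $\cP$ have a common denominator.

It remains to bound the conjugates. Let $\rho:K\to\C$ be an embedding other than the inclusion. Let $\psi:\R^2\times E\to\C^2$ be the real linear map with $\psi(v)=\rho(\pi(v))$ on $\cL_1$, and let $\psi_0$ be its restriction to $\R^2\times\{0\}$. For non-zero $x\in K^2$, the map $\psi$ sends $V_x$ into $\C\rho(x)$. Hence $\psi_0(x)\in\C\rho(x)$ if $x$ is rational.

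Taking $x=(1,0),(0,1),(1,1)$ shows that $\psi_0$ is multiplication by some $e\in\C$. Taking $x=(1,\eta)$ gives $e\eta=e\rho(\eta)$ for all $\eta\in\Sigma$. Since $\Sigma$ generates $K$, it follows that $e=0$. By Lemma~\ref{lemBasic}(iii) and \eqref{eqPieces}, $\rho(\cP)$ is bounded.
\end{proof}

\begin{prop}\label{propSmall}
Suppose that $\cP$ is not arithmetic. Then there are $p\in\cP\setminus\{0\}$ and $\ve>0$ satisfying \eqref{eqOpen} with the following properties, where $v_1=\langle p,\pi(v)\rangle$ and $v_2=\det(p,\pi(v))$.
\begin{enumerate}
\item[(i)] Every non-zero $v\in\cL_1(\ve)$ has $v_2\neq0$.
\item[(ii)] For $0<\ve'\leq\ve$ and $R\geq1$ there is $v\in\cL_1(\ve')$ with $0\leq v_1\leq R$ and $0<|v_2|\ll_{\ve'}1/R$.
\end{enumerate}
In particular, $\Delta(\cP)=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{propField} there is a non-zero $p\in\cP$ which is not rational. Then $V_p$ meets $\R^2\times\{0\}$ only in $0$, so $v\mapsto v^*$ is injective on $V_p$. As $\cL_1$ is discrete, (i) holds for small $\ve$. Part (ii) follows from (i) and Minkowski's theorem, applied to the body $|v_1|\leq R$, $|v_2|\leq C/R$, $|v^*|<\ve'$ with $C$ large. Finally, $\det(p,p+\pi(v))=v_2$.
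\end{proof}

\section{Calculation of $m_{\hP}$}\label{secM}

Let $\cP=t+\cP(\cW,\cL)$ be a regular cut-and-project set, and let $\SL(2,\R)$ act on the first two coordinates of $\R^n$. Let $X$ be the closure of the orbit of $\cL+(t,0)$ in the space of affine lattices. By Ratner's theorems, there is a unique closed connected group of affine maps which contains $\SL(2,\R)$, has $X$ as an orbit, and in which the stabiliser of $\cL+(t,0)$ is a lattice; see \cite[Section 3]{MS}. Let $\mu$ be its invariant probability measure on $X$, which has full support. For $x\in X$ put $\cP^x=\{\pi(v)\mid v\in x,\ v^*\in\cW\}$.

We use the following results from \cite[Theorems 1 and 4, Corollary 3, Sections 4 and 11]{MS}.

\begin{thm}[Marklof--Str\"ombergsson]\label{thmMS}
The density $\vt=\theta(\hP)$ exists and is positive. The function $F$ exists and is continuous, with $F(0)=1$ and $F(s)\to0$ as $s\to\infty$. The expected number of visible points of $\cP^x$ in a Borel set is $\vt$ times its area. For $s>0$,
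\[F(s)=-\frac d{ds}\,\mu\{x\mid\cP^x\text{ has no slope in }(-s/\vt,s/\vt)\}.\]
\end{thm}

\begin{lem}\label{lemInt}
The sets $\cP$ and $\cP^\circ$ have the same $\vt$ and the same $F$.
\end{lem}

\begin{proof}
The density of a regular cut-and-project set is proportional to the measure of its window \cite[Section 2]{MS}. So passing from $\cP^\circ$ to $\cP$ adds $o(T^2)$ directions in $B_T(0)$. This changes $o(T^2)$ angles, and it multiplies $\widehat N(T)$ by $1+o(1)$. Now use the continuity of $F$.
\end{proof}

\begin{lem}\label{lemPalm}
For $s>0$, the number $\frac\vt2(1-F(s))$ is the expected number of pairs $\eta<\eta'$ of consecutive slopes of $\cP^x$ with $\eta\in[0,1)$ and $\frac\vt2(\eta'-\eta)<s$.
\end{lem}

\begin{proof}
Multiply the slopes by $\vt/2$. The resulting random subset of $\R$ is stationary, since $\mu$ is invariant under shears, and it has intensity $1$ by Theorem~\ref{thmMS}. Let $G(w)$ be the intensity of those points $y$ for which $(y,y+w)$ contains no point. By considering the last point in $(0,s)$, we see that this interval is occupied with probability $\int_0^sG(s-y)\,dy$. Hence $F=G$ almost everywhere. Since $G$ is monotone and $F$ is continuous, $F=G$ on $\R_{>0}$.
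\end{proof}

If $\det A>0$, the random set attached to $\cP A$ has the same law as $\cP^x\diag(1,\det A)$, and $\vt$ is divided by $\det A$. Thus $\cP$ and $\cP A$ have the same $F$.

We can now prove the main result.

\begin{thm}\label{thmMain}
For every regular cut-and-project set $\cP\subset\R^2$,
\[m_{\hP}=\theta(\hP)\,\Delta(\cP^\circ).\]
This number is positive if and only if $\cP^\circ$ is arithmetic. In that case, take a normal form of $\cP^\circ A^{-1}$, and let $D_1$ be the least positive element of $\cO$ which satisfies \eqref{eqLG} for some $c,c'$. Then
\[m_{\hP}=\tfrac12\,\theta(\hP)\,D_1\det A.\]
\end{thm}

\begin{proof}
By Lemma~\ref{lemInt} we may assume that $\cW$ is open. Every $x\in X$ lies in $\R^2\times\mathcal H$. So if $x_j\to x$ in $X$, each point of $\cP^x$ is a limit of points of $\cP^{x_j}$. Taking the $x_j$ in the dense orbit gives
\begin{equation}\label{eqClosure}
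\cD(\cP^x)\subset\overline{\cD(\cP)}\qquad\text{for all }x\in X.
\end{equation}
By Lemma~\ref{lemFarey}, consecutive slopes of $\cP^x$ differ by at least $2\Delta(\cP)$. Lemma~\ref{lemPalm} then gives $F(s)=1$ for $s\leq\vt\Delta(\cP)$.

Now let $s>\vt\Delta(\cP)$. Choose $p,q\in\cP$ and $u\in(0,1)$ such that $D=\det(p,q)$ satisfies $0<D/u^2<2s/\vt$. An element of $\SL(2,\R)$ maps $p,q$ to $(u,0),(u,D/u)$. Hence the set of $x$ for which $\cP^x$ has two distinct slopes at distance less than $2s/\vt$ is non-empty. It is also open, so it has positive measure. By stationarity and Lemma~\ref{lemPalm}, $F(s)<1$.

This proves the first formula. The criterion follows from \eqref{eqFinite} and Proposition~\ref{propSmall}. The second formula follows from Lemma~\ref{lemNF} and Theorem~\ref{thmLG}.
\end{proof}

\subsection{On the convergence of $\delta_T$}

Implied constants may depend on $\cP$, and $T$ is assumed to be large.

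\begin{thm}\label{thmRate}
Let $\cP$ be a regular cut-and-project set with open window, and let $d$ be the rank of $\cL_1$.
\begin{enumerate}
\item[(i)] If $\cP$ is arithmetic, then $\delta_T-m_{\hP}\asymp1/T$.
\item[(ii)] If $\cP$ is not arithmetic, then $\liminf_{T\to\infty}T\delta_T<\infty$, and $\delta_T\ll T^{-c}$ with $c=(2d)^{-d-1}$.
\item[(iii)] If $\cP=t+\cP_0$, where $\cP_0$ is arithmetic with data $K,A$ and $t\notin K^2A$, then $\delta_T\ll1/T$. If $t=(\sqrt\ell,0)A$, where $\ell$ is a positive integer with $\sqrt\ell\notin K$, then $\delta_T\asymp1/T$.
\end{enumerate}
In particular, $\widehat\delta_T\to m_{\hP}$ in all cases.
\end{thm}

\begin{proof}
In (i) and (iii) we identify $\cO^2A$ with $\cO^2$ when applying $\sigma$ and $\chi$, and we use the normal form of Lemma~\ref{lemNF}.

(i) Choose $p,q\in\cP$ with $\det(p,q)=2\Delta$, where $\Delta=\Delta(\cP)$, and put $y=q-p$. For $\alpha$ in a set \eqref{eqBohr} with small $\ve$, the points $p+\alpha y$ and $q+\alpha y$ lie in $\cP$ and have determinant $2\Delta$. These $\alpha$ are relatively dense, so we can arrange that both points have length in $[T-C,T)$ for a constant $C$. Hence $\phi_T\leq2\Delta T^{-2}(1+O(1/T))$.

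Conversely, let $p',q'\in\cP\cap B_T(0)$ form the angle $\phi_T$. We have
\[1\ll|p'-q'|\leq\big||p'|-|q'|\big|+T\phi_T\]
and $T\phi_T\to0$. So $|p'||q'|\leq T(T-c_0)$ for a constant $c_0>0$. Thus $\phi_T\geq\sin\phi_T\geq2\Delta T^{-2}(1+c_0/T)$. Since $m_{\hP}=\vt\Delta$, this proves (i).

(ii) Take $p$ and $\ve$ from Proposition~\ref{propSmall}. Suppose that $v\in\cL_1$ has $v_1>0$, and that $k\geq1$ is an integer with $(k+1)|v^*|<\ve$. The points $p+k\pi(v)$ and $p+(k+1)\pi(v)$ then lie in $\cP$. Their inner product is positive, their determinant is $v_2\neq0$, and their lengths are $\gg kv_1$. Therefore, for a constant $C$,
\begin{equation}\label{eqAngle}
\phi_R\ll\frac{|v_2|}{(kv_1)^2}\qquad\text{whenever }R\geq C(1+kv_1+k|v_2|).
\end{equation}
Proposition~\ref{propSmall}(ii) gives infinitely many $v\in\cL_1(\ve/2)$ with $v_1\geq0$, $v_2\to0$ and $v_1|v_2|\ll1$. Along them $v_1\to\infty$, because $\cL_1$ is discrete. Taking $k=1$, we get $\phi_R\ll R^{-3}$ for a sequence $R\to\infty$. This is the first claim.

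For the second, write $v'=(v_2,v^*)$. For $0\leq j\leq d$ put $\rho_j=T^{-c(2d)^j}$, and let $Y_j$ be the span of the points of $\cL_1$ in the body $|v_1|\leq T$, $|v'|\leq\rho_j$. By van der Corput's form of Minkowski's theorem, this body contains $\gg T\rho_j^{d-1}\geq T^{1/2}$ lattice points. Only $O(1+R)$ of them have $|v_1|\leq R$, so one of them has $|v_1|\gg T\rho_j^{d-1}$.

The $d+1$ spaces $Y_j$ are nested and non-zero, so $Y_j=Y_{j+1}$ for some $j$. Put $\rho=\rho_j$ and $\rho'=\rho_{j+1}=\rho^{2d}$. Multiplying the vector just found by $\rho'/\rho$ gives $y\in Y_{j+1}$ with
\[|y'|\leq\rho',\qquad T\rho^{d-2}\rho'\ll|y_1|\leq T.\]
Choose a basis of $Y_{j+1}$ among the lattice points which define it. If some basis vector has first coordinate at least $|y_1|/d$ in absolute value, call it $v$. Otherwise obtain $v$ by rounding the coordinates of $y$ in this basis to nearest integers, so that $|v_1-y_1|\leq|y_1|/2$. In both cases $v\in\cL_1$ and, after a change of sign if necessary,
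\[|v'|\leq d\rho',\qquad T\rho^{d-2}\rho'\ll v_1\leq2T.\]
Let $k=\lceil\min(\ve/(2d\rho'),T/v_1)\rceil$. Then $(k+1)|v'|\leq\ve/2+2d\rho'<\ve$ and $T\rho^{d-2}\ll kv_1\leq3T$. By \eqref{eqAngle},
\[\phi_{4CT}\ll\rho'\rho^{4-2d}T^{-2}=\rho^4T^{-2}\leq T^{-2-c}.\]

(iii) By Corollary~\ref{corTrans}, $\cP$ is not arithmetic. Take $p$ from Proposition~\ref{propSmall}. The normal form of $\cP_0$ gives $\ve_0>0$ such that $p+x\in\cP$ whenever $x\in N\cO^2$ and $|\sigma(x)|,\|\chi(x)\|<\ve_0$. Apply Proposition~\ref{propSmall}(ii) with $R=T$ and a small fixed $\ve'$, and put $y=N\pi(v)$. By Lemma~\ref{lemNF}, $y\in N\cO^2$ and
\[|\sigma(y)|,\ \|\chi(y)\|<\ve_0/4,\qquad|y|\ll T,\qquad0<|\det(p,y)|\ll1/T.\]
Put $L=C'T/|y|$ with $C'$ a large constant. The set $\{\alpha\in\cO\mid|\sigma(\alpha)|<1\}$ is uniformly discrete and has $\gg L$ points in $[0,L]$. By the pigeonhole principle, for $\gg L$ of them $\chi(\alpha y)$ lies in one set of diameter less than $\ve_0/2$. The difference $\alpha$ between the largest and the smallest of these satisfies
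\[\alpha\asymp L,\qquad|\sigma(\alpha)|<2,\qquad\|\chi(\alpha y)\|<\ve_0/2.\]
The points $p+\alpha y$ and $p+(\alpha+1)y$ therefore lie in $\cP$. They have lengths $\asymp T$, positive inner product and determinant $\det(p,y)$. This gives $\phi_{C''T}\ll T^{-3}$ for a constant $C''$, as required.

Finally let $t=(\sqrt\ell,0)A$. For $x,y\in\cP_0A^{-1}$ we have
\[\det(xA+t,yA+t)=(a+b\sqrt\ell)\det A,\qquad a=\det(x,y),\quad b=y_2-x_2.\]
Suppose that both points lie in $B_T(0)$ and that $0<|a+b\sqrt\ell|\leq1$. Then $|a-b\sqrt\ell|\ll T$. The element $a^2-\ell b^2\in\cO$ is non-zero and its other conjugates are bounded, so $|a^2-\ell b^2|\gg1$. Hence $|a+b\sqrt\ell|\gg1/T$, and so $\phi_T\gg T^{-3}$.
\end{proof}

\begin{rem}
Parts (i) and (iii) show that the exponent $1$ is optimal on both sides of the dichotomy. For sets which are not translates of arithmetic sets, we do not know whether $\delta_T\ll1/T$ holds at every large horizon.
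\end{rem}

\subsection{On $m_{\hP}$ for $\mathcal A$-sets and $\mathcal T$-sets}

We use the notation of Section~\ref{secEx}. For a bounded set $U\subset\C$, put $\omega(U)=\sup\det(U,U)$. If $U$ is open, connected and non-empty, then $\det(U,U)$ is a symmetric interval which does not contain its supremum. Thus it equals $(-\omega(U),\omega(U))$.

\begin{lem}\label{lemUnit}
If $\lambda^k<C\leq\lambda^{k+1}$, the least positive $D\in\cO$ with $|\sigma(D)|<C$ is $\lambda^{-k}$.
\end{lem}

\begin{proof}
This is also observed in \cite{H}. After scaling by $\lambda^k$, it suffices to exclude $x\in\cO$ with $0<x<1$ and $|\sigma(x)|<\lambda$. The norm of such an $x$ has absolute value less than $\lambda$. So $x=\lambda^{-j}$, or $K=\Q(\sqrt2)$ and $x=\sqrt2\lambda^{-j}$. In both cases $j\geq1$, whence $|\sigma(x)|\geq\lambda$.
\end{proof}

\begin{thm}\label{thmAT}
Let $\cW\subset\C$ be an open connected window, let $t\in\C$, and put $\cP=t+\mathcal S_\cW$. If $t\notin\Q(\zeta)$, then $m_{\hP}=0$. Otherwise let $q>0$ generate the ideal $\{a\in\cO\mid at\in\Z[\zeta]\}$. Then
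\[m_{\hP}=\frac{\theta(\hP)\im\zeta}{2q\lambda^k},\]
where $k$ is the largest integer with $\lambda^k\im\sigma(\zeta)<|\sigma(q)|\,\omega(\cW+\sigma(t))$.
\end{thm}

\begin{proof}
The first claim follows from Corollary~\ref{corTrans} and Theorem~\ref{thmMain}. If $t\in\Q(\zeta)$, then
\[q\cP=\{x\in\Z[\zeta]\mid x\equiv qt\ (\mathrm{mod}\ q),\ \sigma(x)\in\sigma(q)(\cW+\sigma(t))\}.\]
This is a normal form with $N=q$ in which only one class $c$ is occupied. The choice of $q$ gives $\mathfrak d=\cO$, so $R(c,c)=q\cO$. Thus \eqref{eqLG} says that $D=qD'$ with $D'\in\cO$ and
\[|\sigma(D')|\im\sigma(\zeta)<|\sigma(q)|\,\omega(\cW+\sigma(t)).\]
By Lemma~\ref{lemUnit}, $D_1=q\lambda^{-k}$. Now apply Theorem~\ref{thmMain} with $\det A=q^{-2}\im\zeta$.
\end{proof}

For $\mathcal A$-sets with $t=0$ and a convex window containing $0$, this is the formula of \cite{H}. Connectedness cannot be dropped. Indeed, let $D\in\cO$ be positive, and let $\cW$ consist of two sufficiently small discs around $1$ and $\sigma(D\zeta)$. Then \eqref{eqLG} forces conjugates close to $0$ or $\pm\sigma(D)$, so $D_1=D$, which need not be a unit.

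\subsection{On $m_{\hP}$ for $\cP$-sets}

\begin{thm}\label{thmPen}
For every $\xi\in\C$,
\[m_{\widehat{\cP_\xi}}=\frac{\sqrt{\tau+2}}{4\tau^k}\,\theta(\widehat{\cP_\xi}),\]
where $k$ is the largest integer with
\[\tau^k\sin\tfrac{4\pi}5<\max_{0\leq a,b\leq9}\det\big(\xi+\tau e^{\pi ia/5},\,\xi+\tau e^{\pi ib/5}\big).\]
The translate $t+\cP_\xi$ has a positive minimal gap if and only if $t\in\Q(\zeta)$.
\end{thm}

\begin{proof}
Take $N=\sqrt5$. The classes are the pairs $c=(c_1,c_2)\in(\Z/5\Z)^2$, and $\kappa(c)=c_1+c_2$. Occupied classes are non-zero, so $R(c,c')$ is the residue class of $\det(c,c')$ modulo $\sqrt5$. Given $j,j'\neq0$, the classes $c=(j,0)$ and $c'=(j'-z,z)$ have $\kappa(c)=j$, $\kappa(c')=j'$ and determinant $jz$, which takes every value as $z$ varies.

Hence \eqref{eqLG} holds for some $c,c'$ if and only if $D\in\cO$ and $\sigma(D)\sin\frac{4\pi}5\in\det(U,U)$, where $U=\xi+\bigcup_j\Pi_j$. The set $U$ is open and connected, and its closed convex hull is the decagon with vertices $\xi+\tau e^{\pi ia/5}$. By bilinearity, the maximum in the statement is $\omega(U)$. Now apply Lemma~\ref{lemUnit} and Theorem~\ref{thmMain} with $\det A=\im\zeta=\frac12\sqrt{\tau+2}$. The last claim follows from Corollary~\ref{corTrans}.
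\end{proof}

\section{Calculation of $F$}\label{secF}

In this section $\cP$ is an arithmetic regular cut-and-project set with open window. By Lemma~\ref{lemInt} and Theorem~\ref{thmMain}, this covers every distribution $F$ with $m=m_{\hP}>0$. We continue to write $\vt=\theta(\hP)$, and we may assume that $A=I$. Let $D_1<D_2<\cdots$ be the elements of $\cD(\cP)$.

We give $\SL(2,\R)$ the Haar measure $da\,db\,dc/|a|$, where $a,b,c$ are the first three entries. Let $B$ have determinant $D>0$. In the coordinates of Lemma~\ref{lemFarey}, the image of Haar measure under $g\mapsto Z=Bg$ is
\begin{equation}\label{eqHaar}
D^{-1}\,du\,dv\,d\eta.
\end{equation}
By left invariance it suffices to check this for $B=\diag(1,D)$, where $u=a$, $\eta=b/a$ and $v=Dc$.

\begin{thm}\label{thmShape}
For every $s_0\geq m$ there are finitely many pairs $(D,S)$, with $D\in\cD(\cP)$ and $S\subset K^2$ finite, and constants $c_{D,S}\geq0$, such that
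\begin{equation}\label{eqShape}
1-F(s)=\sum_{(D,S)}c_{D,S}\,h_S\Big(\frac{\vt D}{2s}\Big)\qquad(0<s\leq s_0).
\end{equation}
Consequently $F$ is $C^1$. A locally finite subset of $mK$ divides $\R_{>0}$ into intervals on each of which $s^2F'(s)$ is a finite linear combination of $1$, $\log s$ and functions $\log(1+\sqrt{1-\beta/s})$ with $\beta\in mK$. Moreover, there is $\gamma>0$ such that
\begin{equation}\label{eqEdge}
-F'(s)=\frac\gamma{s^2}\log\frac sm\qquad\text{for }m\leq s\leq m\min(4,D_2/D_1).
\end{equation}
\end{thm}

\begin{proof}
By Lemmas~\ref{lemFarey} and~\ref{lemPalm}, $\frac\vt2(1-F(s))$ is the expected number of matrices $Z$ with rows in $\cP^x$ and determinant $D>0$ such that
\begin{equation}\label{eqCount}
\eta\in[0,1),\qquad(u,v)\in Q(\cP^xZ^{-1}),\qquad uv>\vt D/(2s).
\end{equation}
By \eqref{eqFinite} and \eqref{eqClosure}, $\cD(\cP^x)\subset\cD(\cP)$. So for $s\leq s_0$ only finitely many $D$ occur. With $R=s_0/m$, condition \eqref{eqCount} forces $u,v>1/R$. Hence \eqref{eqCount} is unchanged if $\cP^xZ^{-1}$ is replaced by $S=\cP^xZ^{-1}\cap[0,R]^2$. We call $(D,S)$ the \emph{type} of $Z$.

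Let $p,q$ be the rows of $Z$. If $w=ap+bq\in\cP^x$, then $a=\det(w,q)/D$ and $b=\det(p,w)/D$. So $S$ lies in a fixed finite subset of $K^2$, and only finitely many types occur.

Fix a type with $Q(S)\neq\emptyset$. The expected number of matrices of this type in a given set defines a measure on $\{Z\mid\det Z=D\}$. This measure is invariant under right multiplication by $\SL(2,\R)$, because $\mu$ is. It is also locally finite: the rows of $Z$ are visible, and visible points of $\cP^x$ in $B_\rho(0)$ are separated by angles of at least $\min(\pi,D_1/\rho^2)$. It is therefore a multiple of \eqref{eqHaar}. Integrating over \eqref{eqCount} gives \eqref{eqShape}. The next two claims follow from Lemma~\ref{lemH}, since $\vt D/2=mD/D_1\in mK$.

In the range of \eqref{eqEdge}, only $D=D_1$ contributes. By the minimality of $D_1$, every $(a,b)\in S\cap\R_{>0}^2$ then has $a,b\geq1$, so $Q(S)\supset Q(\Z^2)$. By \eqref{eqFirst}, $1-F(s)=C(1-z+z\log z)$ with $z=m/s$, and $C>0$ by the definition of $m$. Differentiation gives \eqref{eqEdge} with $\gamma=Cm$.
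\end{proof}

We evaluate the coefficients when $\cP$ has a normal form with $r=0$. By Lemma~\ref{lemNF} this holds whenever $\pi$ is injective on $\cL$, and it holds for all sets of Section~\ref{secEx}.

Give each factor of $G=\SL(2,\R)\times\SL(2,\Ki)$ the Haar measure $da\,db\,dc/|a|$. At a complex place, $da$ means twice Lebesgue measure and $|a|$ means $a\bar a$. Let $\Gamma\subset\SL(2,\cO)$ be the principal congruence subgroup of level $N$. Since $\SL(2)$ has Tamagawa number one \cite{W}, the volume of $\Gamma\backslash G$ is
\[V=|d_K|^{3/2}\,\zeta_K(2)\,\#\SL(2,\cO/N\cO),\]
where $d_K$ is the discriminant and $\zeta_K$ the Dedekind zeta function of $K$.

Let $\mathcal B$ be a set of representatives for the matrices over $\cO$ with determinant in $\cD(\cP)$, modulo right multiplication by $\Gamma$. For $B\in\mathcal B$ and $g\in\SL(2,\Ki)$, put
\[S(B,g)=\{z\in K^2\mid zB\in\cO^2,\ \sigma(zB)g\in\cW_{[zB]}\}.\]

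\begin{thm}\label{thmF}
If $\cP$ has a normal form with $r=0$, then for all $s>0$
\begin{equation}\label{eqF}
F(s)=1-\frac2{\vt V}\sum_{B\in\mathcal B}\frac1{\det B}\int_{\SL(2,\Ki)}h_{S(B,g)}\Big(\frac{\vt\det B}{2s}\Big)\,dg.
\end{equation}
Only the finitely many $B\in\mathcal B$ with $\det B<2s/\vt$ contribute. Furthermore,
\begin{equation}\label{eqDens}
\vt=\frac2V\sum_{B\in\mathcal B}\frac1{\det B}\int_{\SL(2,\Ki)}h_{S(B,g)}(0)\,dg.
\end{equation}
\end{thm}

\begin{proof}
The function $F$ depends only on the point set, so we may choose its presentation. Take the lattice
\[\cL=\{(x,\sigma(x),z)\mid x,z\in\cO^2,\ [x]=[z]\}\subset\R^2\times\Ki^2\times(\cO^2\otimes_\Z\R)\]
and the window $\bigcup_c\cW_c\times\{z_c\}$, where $z_c$ represents $c$. The connected group $G$ acts on the first two factors, and the stabiliser of $\cL$ is $\Gamma$. The orbit has finite volume and is therefore closed. By strong approximation, $\Gamma\,\SL(2,\R)$ is dense in $G$. Thus $X=\Gamma\backslash G$, the measure $\mu$ is Haar measure divided by $V$, and
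\[\cP^{\Gamma(g_0,g)}=\{xg_0\mid x\in\cO^2,\ \sigma(x)g\in\cW_{[x]}\}.\]
The matrices counted in \eqref{eqCount} have the form $Z=Bg_0$ with $B$ a matrix over $\cO$, and then $\cP^{\Gamma(g_0,g)}Z^{-1}=S(B,g)$. The group $\Gamma$ acts freely on these $B$. For $\gamma_0\in\Gamma$, replacing $B$ by $B\gamma_0$ has the same effect as replacing $(g_0,g)$ by $(\gamma_0g_0,\sigma(\gamma_0)g)$.

The expected number of solutions of \eqref{eqCount} therefore unfolds to $V^{-1}\sum_{B\in\mathcal B}\int_G$ of the indicator function of \eqref{eqCount}. Integrating over $g_0$ by means of \eqref{eqHaar} gives \eqref{eqF}.

The columns of a matrix $B$ of determinant $D$ span one of the finitely many modules between $D\cO^2$ and $\cO^2$. This module and $D$ determine $B$ modulo $\SL(2,\cO)$. Together with \eqref{eqFinite}, this gives the finiteness claim. Finally, let $s\to\infty$ in \eqref{eqF}. Since $F(s)\to0$, monotone convergence gives \eqref{eqDens}.
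\end{proof}

By \eqref{eqDens}, the minimal gap in Theorem~\ref{thmMain} and the distribution \eqref{eqF} are, for $r=0$, expressed entirely in terms of the field, the modulus and the windows.

We conclude with the Ammann--Beenker point set, whose window is the octagon $\cW$. Here $\vt=1/\zeta_K(2)=48\sqrt2/\pi^4$ by \cite{H}, and $\omega(\cW)=1+1/\sqrt2$. In the basis $1,\zeta$, Theorem~\ref{thmLG} gives
\[\cD=\{D\in\Z[\sqrt2]\mid D>0,\ |\sigma(D)|<1+\sqrt2\}=\{1,\sqrt2,2,1+\sqrt2,\ldots\}.\]
We recover Hammarhjelm's value $m=24/\pi^4$. We have $V=\pi^4/3$, and $B=I$ represents all matrices of determinant $1$. Points of a pair with minimal determinant are automatically visible, so \eqref{eqF} gives
\[-F'(s)=\frac{\gamma}{s^2}\log\frac{\pi^4s}{24}\qquad\text{for }\frac{24}{\pi^4}\leq s\leq\frac{24\sqrt2}{\pi^4},\]
where
\[\gamma=\frac3{\pi^4}\int_{\R^3}1_\cW(a+b\zeta^3)\,1_\cW\Big(c+\frac{1+bc}a\,\zeta^3\Big)\frac{da\,db\,dc}{|a|}.\]

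\end{document}
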